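\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Sharp Berry--Esseen bounds for geometric functionals of Gibbs point processes}
\author{Claude}
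\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\P$ be a Gibbs point process on $\R^d$ with a localized potential, and consider sums of stabilizing scores over the points of $\P$ in a cube of volume $\la$. If the scores have a moment of order $p>3$ and the variance is of order $\la$, we prove normal approximation at the rate $\la^{-1/2}$, with no logarithmic factor, in the Kolmogorov distance and in the multivariate convex distance. No bound on the activity is imposed. We require only that the mixing coefficients of $\P$ decay faster than any power, which holds in the perfect simulation and disagreement percolation regimes and, for repulsive pair potentials, up to the spectral threshold. In the stationary case we characterize positivity of the limiting variance and obtain the exact asymptotics of the Kolmogorov distance, with a one-term Edgeworth expansion or a local limit theorem. Examples show that the rate fails for $p=3$, and that it fails for exponentially mixing input whose potential localizes too slowly.
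\end{abstract}

\section{Introduction}

Many statistics of a point configuration $\X\subset\R^d$, such as the length of a proximity graph or the number of its components, can be written as
$$
\sum_{x\in\X}\xi(x,\X),
$$
where the score $\xi(x,\X)$ is essentially determined by the points near $x$. Such scores are called stabilizing \cite{PY}. Given a point process $\P$ and the cube $Q_\la:=[-\la^{1/d}/2,\la^{1/d}/2]^d$, one studies the random measures
\begin{equation}\label{measure}
\mu_\la:=\sum_{x\in\P\cap Q_\la}\xi(x,\P\cap Q_\la)\,\delta_{x/\la^{1/d}}
\end{equation}
and their total masses $H_\la:=\mu_\la(Q_1)$. For a random variable $H$ put $\bar H:=H-\E H$ and
$$
d_K(H):=\sup_{u\in\R}\Big|\PP\big[\bar H\le u\sqrt{\Var H}\,\big]-\Phi(u)\Big|,
$$
where $\Phi$ is the standard normal distribution function. When $\Var H_\la$ is of order $\la$, the benchmark for $d_K(H_\la)$ is $\la^{-1/2}$. No integer-valued functional can do better.

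For Poisson input the benchmark is attained by the Malliavin--Stein method, under moment conditions of order at least four \cite{LPS,LSY,SchY,TY}. For Gibbsian input with a sufficiently weak potential, Schreiber and Yukich \cite{SY} proved
\begin{equation}\label{old}
d_K(H_\la)=O\big((\log\la)^{3d}\la^{-1/2}\big)
\end{equation}
for exponentially stabilizing scores with a moment of order $p>3$. Xia and Yukich \cite{XY} lowered the exponent $3d$ to $2d$. Hirsch, Otto and Svane extended the admissible input, first to finite range potentials whose dominating Boolean model is subcritical \cite{HOS1}, and then to repulsive pair potentials whose dominating random connection model is subcritical \cite{HOS2}. Wasserstein bounds for mixing input are given in \cite{CX,CXY}. All these bounds carry a logarithm, and \cite{HOS2} states as an open problem whether it can be avoided for Gibbs processes. That paper also notes that its couplings are not available under strong spatial mixing alone, a property now known for a considerably larger range of activities \cite{MP,GJ}.

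The purpose of this paper is to remove both the logarithm and the restriction on the activity. We show that $d_K(H_\la)=O(\la^{-1/2})$ whenever $p>3$ and the correlations of $\P$ decay faster than any power. The same rate holds for the finite-dimensional distributions of $\mu_\la$, uniformly over convex sets. For stationary input we go on to prove, for non-lattice and for lattice-valued functionals, that
\begin{equation}\label{esseen}
\lim_{\la\to\infty}\la^{1/2}d_K(H_\la)=\frac{|\gamma|+3h\sigma^2}{6\sqrt{2\pi}\,\sigma^3}.
\end{equation}
Here $\sigma^2$ and $\gamma$ are the second and third cumulants per unit volume, and $h$ is the lattice span, equal to $0$ in the non-lattice case. This is Esseen's formula \cite{Es} for independent summands. Precise statements are in Theorems \ref{VAR}--\ref{SHARP}. Sections 5 and 6 verify the hypotheses for concrete processes and functionals, and Section 7 contains the counterexamples.

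\section{Gibbs point processes, mixing, and stabilization}

We write $B_r(x)$ for the closed ball, $|A|$ for volume (or for cardinality, if $A\subset\Z^d$), $C_z:=z+[-1/2,1/2)^d$ for $z\in\Z^d$, and $\F(A)$ for the $\sigma$-field generated by $\P\cap A$. A function $\eps\ge0$ is {\em rapidly decreasing} if $\sup_r(1+r)^a\eps(r)<\infty$ for every $a>0$.

\subsection{Gibbs point processes with localized potentials}

Let $\tau>0$ be an activity and let $\Delta(x,\X)\in[0,\infty]$ be the add-one potential of a hereditary Hamiltonian $\Psi$. Thus
$$
\Psi(\{y_1,\dots,y_k\}\,|\,\X)=\sum_{j=1}^k\Delta(y_j,\X\cup\{y_1,\dots,y_{j-1}\})
$$
does not depend on the order of the points. We call $\P$ a {\em Gibbs point process} if, for every bounded Borel set $B$, the law of $\P\cap B$ given $\P\setminus B=\X$ has density proportional to $\exp(-\Psi(\cdot\,|\,\X))$ with respect to the Poisson process of intensity $\tau$ on $B$. Neither uniqueness nor translation invariance is assumed. Such a process is stochastically dominated by a Poisson process of intensity $\tau$ \cite{GK}, and the Georgii--Nguyen--Zessin formula (see \cite{De}) gives, for $g\ge0$,
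\begin{equation}\label{GNZ}
\E\sum_{x\in\P}g(x,\P)\le\tau\int_{\R^d}\E g(x,\P\cup\{x\})\,dx.
\end{equation}

Following \cite{SY}, say that $\Psi$ is {\em $\psi$-localized} if $|e^{-\Delta(x,\X)}-e^{-\Delta(x,\X')}|\le\psi(\ell)$ whenever $\X$ and $\X'$ agree on $B_\ell(x)$. We use localization only through the following property, a form of a condition of G\"otze and Hipp \cite{GH1}.

\begin{defn}
The process $\P$ is {\em approximately Markov} if for each fixed $r\ge1$
$$
\psi_r(\ell):=\sup_{z\in\Z^d}\sup_g\E\Big|\E\big[g\,|\,\F(B_r(z)^c)\big]-\E\big[g\,|\,\F(B_\ell(z)\setminus B_r(z))\big]\Big|
$$
is rapidly decreasing in $\ell>r$. The inner supremum is over real $\F(B_\ell(z))$-measurable $g$ with $|g|\le1$.
\end{defn}

\begin{prop}\label{markov}
At every activity, a Gibbs point process is approximately Markov if either

(a) $\Psi$ is $\psi$-localized with $\psi$ rapidly decreasing, for instance of finite range; or

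(b) $\Delta(x,\X)=\sum_{y\in\X}\phi(x-y)$ with $\phi\ge0$ even, and $\int_{|y|\ge\ell}(1-e^{-\phi(y)})dy$ is rapidly decreasing.
\end{prop}

{\em Proof.} Put $B:=B_r(z)$, $\X:=\P\setminus B$ and $\X':=\X\cap B_\ell(z)$. For $x\in B$ let $\theta(x):=\psi(\ell-r)$ in case (a), and $\theta(x):=\sum_{y\in\X\setminus\X'}(1-e^{-\phi(x-y)})$ in case (b). Changing one factor at a time gives, for finite $\Y\subset B$,
$$
|e^{-\Psi(\Y|\X)}-e^{-\Psi(\Y|\X')}|\le\sum_{x\in\Y}\theta(x).
$$
Both normalizing constants are at least $e^{-\tau|B|}$. Hence the conditional densities for $\X$ and $\X'$ are at $L^1$ distance at most $\Theta:=2\tau e^{\tau|B|}\int_B\theta$, and $\E[g\,|\,\F(B^c)]$ is within $\Theta$ of a function of $\X'$. It follows that $\psi_r(\ell)\le2\sup_z\E\Theta$, which is rapidly decreasing; in case (b) use (\ref{GNZ}). \qed

\subsection{Mixing}

\begin{defn}
The process $\P$ is {\em rapidly mixing} if
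$$
\alpha(r):=\sup_{z\in\Z^d}\ \sup_{E\in\F(B_r(z)),\,F\in\F(B_{2r}(z)^c)}\big|\PP[E\cap F]-\PP[E]\PP[F]\big|
$$
is rapidly decreasing.
\end{defn}

This is a property of the single state $\P$, and it involves no uniformity over boundary conditions. By Davydov's inequality \cite{Da}, if $U$ is $\F(B_r(z))$-measurable, $V$ is $\F(B_{2r}(z)^c)$-measurable and $1/a+1/b<1$, then
\begin{equation}\label{dav}
|\E UV-\E U\,\E V|\le C\alpha(r)^{1-1/a-1/b}\|U\|_a\|V\|_b,
\end{equation}
with an absolute constant $C$.

\subsection{Stabilizing functionals}

Let $\xi(x,\X)$ be a real measurable function of a locally finite set $\X$ and a point $x\in\X$. Put $Q_\infty:=\R^d$ and $\P_\la:=\P\cap Q_\la$. Say that $\xi$ is {\em rapidly stabilizing} if
\begin{equation}\label{stab}
\sup_{1\le\la\le\infty}\sup_{z\in\Z^d}\E\sum_{x\in\P_\la\cap C_z}\min\big\{1,\,|\xi(x,\P_\la)-\xi(x,\P_\la\cap B_r(x))|\big\}
\end{equation}
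is rapidly decreasing in $r$. Say that $\xi$ satisfies the {\em $p$-moment condition} if
\begin{equation}\label{mom}
\sup_{1\le\la\le\infty}\sup_{z\in\Z^d}\E\sum_{x\in\P_\la\cap C_z}|\xi(x,\P_\la)|^p<\infty.
\end{equation}
By (\ref{GNZ}), these conditions follow from the usual ones, namely exponential tails of the radius of stabilization and bounded $p$th moments of the score at an inserted point.

\subsection{The group of local increments}

By the {\em stationary case} we mean that $\P$ is stationary and $\xi$ is translation invariant. In that case put $Y_z^\infty:=\sum_{x\in\P\cap C_z}\xi(x,\P)$ and
$$
\sigma^2:=\sum_{z\in\Z^d}\E\bar Y_0^\infty\bar Y_z^\infty,\qquad
\gamma:=\sum_{y,z\in\Z^d}\E\bar Y_0^\infty\bar Y_y^\infty\bar Y_z^\infty,
$$
the latter only when $p>3$. For $r\ge1$, let $\P'$ arise by {\em resampling} $\P$ in $B_r(0)$. That is, $\P'$ agrees with $\P$ outside the ball and, given that common part, is an independent copy of $\P$. The resulting change in the total score is
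$$
D_r:=\sum_{z\in\Z^d}\big(Y_z^\infty(\P)-Y_z^\infty(\P')\big).
$$
These three series converge by Lemma \ref{cluster} and (\ref{far}) below. Let $\Gamma$ be the smallest closed subgroup of $\R$ which contains each $D_r$ almost surely. Then $\Gamma$ is $\{0\}$, or $\R$, or $h\Z$ for some $h>0$.

\section{Variance asymptotics and sharp central limit theorems}

In Theorems \ref{VAR}--\ref{EXACT}, $\P$ is an approximately Markov, rapidly mixing Gibbs point process, and $\xi$ is rapidly stabilizing and satisfies (\ref{mom}) for some $p>2$. Let $\mathcal B(Q_1)$ be the class of bounded measurable functions on $Q_1$, and write $\langle f,\mu_\la\rangle:=\int f\,d\mu_\la$.

\begin{theo}{(Variance asymptotics)}\label{VAR}
In the stationary case, for $f,g\in\mathcal B(Q_1)$,
$$
\lim_{\la\to\infty}\la^{-1}\Cov\big(\langle f,\mu_\la\rangle,\langle g,\mu_\la\rangle\big)=\sigma^2\int_{Q_1}f(x)g(x)\,dx.
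$$
Moreover, $\sigma^2>0$ if and only if $\Gamma\ne\{0\}$.
\end{theo}

The main result does not need stationarity. Let $\N$ be a standard normal vector in $\R^m$.

\begin{theo}{(Berry--Esseen bound)}\label{CLT}
Fix $f_1,\dots,f_m\in\mathcal B(Q_1)$ and $c_0>0$. Let $\Sigma_\la$ be the covariance matrix of $(\langle f_j,\mu_\la\rangle)_{j\le m}$ and put $S_\la:=\Sigma_\la^{-1/2}(\langle f_j,\bar\mu_\la\rangle)_{j\le m}$. If $p>3$, there is a constant $C$ such that
\begin{equation}\label{rate}
\sup_{A\subset\R^m\ {\rm convex}}\big|\PP[S_\la\in A]-\PP[\N\in A]\big|\le C\la^{-1/2}
\end{equation}
for all $\la\ge1$ for which the eigenvalues of $\Sigma_\la$ are at least $c_0\la$. If $2<p\le3$, the same holds with $C_\eta\la^{-(p-2)/2+\eta}$ on the right, for every $\eta>0$.
\end{theo}

In the stationary case with $\Gamma\neq\{0\}$, Theorem \ref{VAR} supplies the eigenvalue condition for large $\la$ whenever $f_1,\dots,f_m$ are linearly independent in $L^2(Q_1)$.

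Next put $s_\la^2:=\Var H_\la$, $\kappa_\la:=s_\la^{-3}\E\bar H_\la^3$, $\varphi:=\Phi'$ and
$$
G_\la(u):=\Phi(u)+\frac{\kappa_\la}6(1-u^2)\varphi(u).
$$

\begin{theo}{(Exact asymptotics)}\label{EXACT}
In the stationary case with $p>3$ and $\Gamma\ne\{0\}$ we have $\la^{1/2}\kappa_\la\to\gamma/\sigma^3$, and the following hold.

(a) If $\Gamma=\R$, then $\sup_u|\PP[\bar H_\la\le us_\la]-G_\la(u)|=o(\la^{-1/2})$, and (\ref{esseen}) holds with $h=0$.

(b) If $\Gamma=h\Z$ and each $H_\la$ takes values in $h\Z$, then (\ref{esseen}) holds, and for some $\eta>0$
\begin{equation}\label{llt}
\sup_{k\in\Z}\Big|\PP[H_\la=kh]-\frac h{s_\la}G_\la'\Big(\frac{kh-\E H_\la}{s_\la}\Big)\Big|=O(\la^{-1-\eta}).
\end{equation}
\end{theo}

Neither the condition $p>3$ nor the approximate Markov property can be removed from (\ref{rate}).

\begin{theo}{(Sharpness of the hypotheses)}\label{SHARP}
(a) For homogeneous Poisson input in any dimension, there is a translation invariant $\xi$ of finite range which satisfies (\ref{mom}) with $p=3$, has $\sigma^2>0$, and has $\limsup_{\la\to\infty}\la^{1/2}d_K(H_\la)=\infty$.

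(b) Let $d\ge2$ and $\xi\equiv1$. There is a Gibbs point process with $\alpha(r)\le Ce^{-cr}$, whose potential is $\psi$-localized with $\psi(\ell)\to0$, and there is an $f\in\mathcal B(Q_1)$, such that along a sequence $\la\to\infty$
$$
\Var\langle f,\mu_\la\rangle\asymp\la\quad\text{and}\quad d_K(\langle f,\mu_\la\rangle)\ge c(\log\la)^{(d-1)/2}\la^{-1/2}.
$$
\end{theo}

{\bf Remarks.} {\em (i) Comparison with \cite{SY,XY,HOS1,HOS2}.} Section 5 shows that Theorem \ref{CLT} covers the unmarked Gibbs processes of these papers. It therefore answers the question of \cite{HOS2} for them, when the variance is of volume order. It keeps the moment assumption $p>3$ of (\ref{old}), weakens exponential stabilization, and needs no monotonicity of the score. Variances of smaller order, which \cite{XY,HOS1} also allow, are not treated here.

{\em (ii) Origin of the method.} We estimate the characteristic function separately at low and high frequencies. At low frequencies we use the differential equation of Stein and Tikhomirov \cite{Ti}. Conditioning to control high frequencies goes back to local limit theorems for lattice Gibbs fields \cite{DT,CCT,GH2} and to the asymptotic expansions of G\"otze and Hipp \cite{GH1} and Jensen \cite{Je}; the latter treats the Strauss process. Jirak \cite{Ji} used conditioning to obtain the optimal rate for Bernoulli shifts. The expansions in \cite{GH1,Je} assume exponential mixing and a conditional Cram\'er condition. Here the required conditional non-degeneracy is deduced from the variance (Lemma \ref{resample}), and the two frequency ranges overlap by a power of $\la$, which accommodates slower decay and few moments. Lower bounds on the variance by conditioning appear in \cite{XY}.

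{\em (iii) The role of mixing.} Some assumption on the state is needed. The area interaction process has, for suitable parameters, two ergodic Gibbs states of different intensities \cite{CCK}. Under their mixture the standardized number of points has a two-point limit law.

{\em (iv) Extensions.} The proof of Theorem \ref{CLT} uses the scores only through Lemma \ref{scores}. It therefore applies unchanged to marked processes, to the scores $\xi(x,\P)$ summed over $x\in\P_\la$, and to scores depending on $\la$ that satisfy (\ref{stab}) and (\ref{mom}) uniformly. The process in Theorem \ref{SHARP}(b) is not stationary. We do not know whether mixing alone gives (\ref{rate}) in the stationary case.

\section{Proofs of main results}

Subsection \ref{s:local} reduces the problem to sums of almost local random variables. Subsections \ref{s:high} and \ref{s:low} estimate the characteristic functions of such sums, and Subsections \ref{s:var}--\ref{s:exact} prove Theorems \ref{VAR}--\ref{EXACT}.

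The letters $C,c$ denote positive constants and $\eps(\cdot)$ denotes a non-increasing, rapidly decreasing function. All may change from line to line, but none depends on $\la$, on the index set $\Lambda$ below, or on lattice sites. Positive powers, polynomial multiples and tail sums of rapidly decreasing functions are again rapidly decreasing.

\subsection{Local fields and clustering}\label{s:local}

Let $(X_z)_{z\in\Lambda}$, $\Lambda\subset\Z^d$, be real functions of $\P$, and put $X_z^{[\ell]}:=\E[X_z\,|\,\F(B_\ell(z))]$. Call the family {\em $p$-local} if for every $1\le q<p$
$$
\|X_z\|_q\le C\quad\text{and}\quad\|X_z-X_z^{[\ell]}\|_q\le\eps(\ell).
$$
Given the first bound for all $q<p$, the second follows once there are $\F(B_\ell(z))$-measurable variables $V$ with
\begin{equation}\label{crit}
\E\min\{1,|X_z-V|\}\le\eps(\ell).
\end{equation}
Indeed, let $[V]_M$ be $V$ truncated to $[-M,M]$, where $M\ge1$, and let $q<q'<p$. Then
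$$
\|X_z-X_z^{[\ell]}\|_q\le2\|X_z-[V]_M\|_q\le CM^{1-q'/q}+4M\eps(\ell)^{1/q},
$$
and we take $M=\eps(\ell)^{-1/(2q)}$.

Put $\Lambda_\la:=\{z:C_z\cap Q_\la\ne\emptyset\}$, so that $|\Lambda_\la|\asymp\la$, and
$$
Y_z(f):=\sum_{x\in\P_\la\cap C_z}f(x/\la^{1/d})\,\xi(x,\P_\la),\qquad z\in\Lambda_\la.
$$

\begin{lemm}\label{scores}
The family $(Y_z(f))$ is $p$-local, uniformly in $\la$ and in $\|f\|_\infty\le1$. The family $(Y_z^\infty)$ is also $p$-local.
\end{lemm}

{\em Proof.} Let $N$ be the number of points in $C_z$ and let $T$ be the sum in (\ref{mom}). Then $|Y_z(f)|\le N^{1-1/p}T^{1/p}$, and for $q<p$ H\"older's inequality gives
$$
\E|Y_z(f)|^q\le(\E T)^{q/p}\big(\E N^{q(p-1)/(p-q)}\big)^{1-q/p}\le C.
$$
To obtain $V$, replace each score by $\xi(x,\P_\la\cap B_{\ell-\sqrt d}(x))$. Then (\ref{stab}) gives (\ref{crit}). The proof for $Y_z^\infty$ is the same. \qed

\begin{lemm}\label{cluster}
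If $(X_z)$ is $p$-local with $p>2$, then $|\E\bar X_y\bar X_z|\le\eps(|y-z|)$. If $p>3$, then also $|\E\bar X_x\bar X_y\bar X_z|\le\eps(\diam\{x,y,z\})$.
\end{lemm}

{\em Proof.} Let $L$ be the diameter of the set of two or three sites. One site is at distance at least $L/2$ from each of the others. Replacing every $X$ by $X^{[L/8]}$ costs $\eps(L)$. Now apply (\ref{dav}) around that site with $r=L/8$. For two sites take $a=b\in(2,p)$, and for three sites take $a=2b\in(3,p)$. \qed

\subsection{High frequencies}\label{s:high}

Here and in the next subsection $(X_z)_{z\in\Lambda}$ is $p$-local with $p>2$, $n:=|\Lambda|<\infty$, and $H:=\sum_{z\in\Lambda}X_z$. For $r\ge1$ write
$$
K_z:=\E[\,\cdot\,|\,\F(B_r(z)^c)],\qquad W_z:=H-K_zH.
$$
If $|y-z|>2r$, then $X_y^{[|y-z|/2]}$ is fixed by $K_z$. Hence, for $q<p$ and with $\eps$ independent of $r$,
\begin{equation}\label{far}
\|X_y-K_zX_y\|_q\le\eps(|y-z|),\qquad|y-z|>2r.
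\end{equation}

\begin{lemm}\label{resample}
(a) For fixed $r$ the family $(W_z)_{z\in\Lambda}$ is $p$-local.

(b) With $C$ and $\eps$ independent of $r$,
$$
\Var H\le C\sum_{z\in\Lambda}\|W_z\|_2+n\,\eps(r).
$$
\end{lemm}

{\em Proof.} (a) By (\ref{far}), $\|W_z\|_q\le Cr^d$. For $\ell>4r$ put $U:=\sum_{|y-z|\le\ell/2}X_y^{[\ell/2]}$. This variable is $\F(B_\ell(z))$-measurable and $\|U\|_2\le C\ell^d$. By (\ref{far}) and locality, $\|W_z-(U-K_zU)\|_1\le\eps(\ell)$. Applying the approximate Markov property to $[U]_M/M$ gives
$$
\big\|K_zU-\E[U\,|\,\F(B_\ell(z)\setminus B_r(z))]\big\|_1\le M\psi_r(\ell)+2\E U^2/M.
$$
The infimum over $M>0$ is rapidly decreasing in $\ell$, so (\ref{crit}) holds for $W_z$.

(b) Since $\bar H=W_z+K_z\bar H$,
$$
\E\bar X_z\bar H=\E\bar X_zW_z+\sum_{y\in\Lambda}\E[\bar X_zK_z\bar X_y].
$$
The first term is at most $C\|W_z\|_2$. A summand with $|y-z|>2r$ is at most $\eps(|y-z|)$ in modulus, by (\ref{far}) and Lemma \ref{cluster}. In each of the $O(r^d)$ other summands, replace $X_z$ by $X_z^{[r/2]}$ and apply (\ref{dav}); this gives the bound $\eps(r)$. Now sum over $z$. \qed

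The next lemma takes the place of conditional independence.

\begin{lemm}\label{factor}
Fix $r\ge1$. If $\ell>r$ and the sites $z_1,\dots,z_N\in\Lambda$ are at mutual distances greater than $3\ell$, then for all $t\in\R$
$$
|\E e^{itH}|\le\prod_{j=1}^N\|K_{z_j}e^{itH}\|_2+N(1+|t|)\eps(\ell).
$$
\end{lemm}

{\em Proof.} Put $M_z:=e^{-itW_z}K_ze^{itW_z}$. Since $H-W_z$ is $\F(B_r(z)^c)$-measurable,
\begin{equation}\label{mult}
K_ze^{itH}=e^{itH}M_z.
\end{equation}
The variable
$$
\tilde M_z:=e^{-itW_z^{[\ell]}}\,\E\big[e^{itW_z^{[\ell]}}\,\big|\,\F(B_\ell(z)\setminus B_r(z))\big]
$$
is $\F(B_\ell(z))$-measurable and has modulus at most $1$. By Lemma \ref{resample}(a),
\begin{equation}\label{Mapprox}
\|M_z-\tilde M_z\|_1\le2|t|\,\|W_z-W_z^{[\ell]}\|_1+2\psi_r(\ell)\le(1+|t|)\eps(\ell).
\end{equation}
Let $\Pi_0:=1$ and $\Pi_j:=\tilde M_{z_1}\cdots\tilde M_{z_j}$. As $\Pi_{j-1}$ is $\F(B_{2\ell}(z_j)^c)$-measurable, (\ref{mult}) yields
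$$
\E[e^{itH}\Pi_{j-1}]=\E[e^{itH}M_{z_j}\Pi_{j-1}].
$$
By (\ref{Mapprox}) the right side is within $(1+|t|)\eps(\ell)$ of $\E[e^{itH}\Pi_j]$. Therefore $|\E e^{itH}|\le\E|\Pi_N|+N(1+|t|)\eps(\ell)$. Finally, (\ref{dav}) and (\ref{Mapprox}) give
$$
\E|\Pi_j|\le\E|\Pi_{j-1}|\,\|M_{z_j}\|_2+(1+|t|)\eps(\ell),
$$
and $\|M_z\|_2=\|K_ze^{itH}\|_2\le1$ by (\ref{mult}). Iterating completes the proof. \qed

Let $\P'$ arise by resampling $\P$ in $B_r(z)$, and put $D_{z,r}:=H(\P)-H(\P')=W_z(\P)-W_z(\P')$. Then
\begin{equation}\label{Dz}
\|K_ze^{itH}\|_2^2=\E\cos(tD_{z,r}),\quad\E D_{z,r}^2=2\E W_z^2,\quad\|D_{z,r}\|_q\le2\|W_z\|_q.
\end{equation}
From any $cn$ sites one can choose greedily at least $cn(6\ell+1)^{-d}$ sites at mutual distances greater than $3\ell$. So Lemma \ref{factor} has the following consequence. If $\E\cos(tD_{z,r})\le1-\theta$ for at least $cn$ sites $z$, where $0<\theta\le1$, then for all $\ell>r$
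\begin{equation}\label{decay}
|\E e^{itH}|\le\exp(-c'\theta n\ell^{-d})+n(1+|t|)\eps(\ell).
\end{equation}

\begin{lemm}\label{high}
Suppose $\Var H\ge cn$. There is a constant $t_0>0$ such that, for each fixed $\beta>0$,
$$
|\E e^{itH}|\le\eps(n)\qquad\text{whenever}\quad n^{-1/2+\beta}\le|t|\le t_0.
$$
\end{lemm}

{\em Proof.} Fix $r$ so large that $\eps(r)\le c/2$ in Lemma \ref{resample}(b). The norms $\|W_z\|_2$ are bounded, and their average is bounded away from zero. Hence $\|W_z\|_2\ge c'$ for at least $c'n$ sites. Take $2<q<\min(p,4)$ and use $\cos x\le1-x^2/2+|x|^q$. At these sites (\ref{Dz}) gives
$$
\E\cos(tD_{z,r})\le1-(c't)^2+C|t|^q\le1-(c't)^2/2
$$
for $|t|\le t_0$, if $t_0$ is small enough. Apply (\ref{decay}) with $\ell=n^{\beta/d}$. \qed

\subsection{Low frequencies}\label{s:low}

\begin{lemm}\label{low}
Let the $X_z$ be centered and let $2<q<\min(p,4)$. Put $\kappa:=\E H^3$ if $q>3$, and $\kappa:=0$ otherwise. For $|t|\le1$ and $\ell\ge1$,
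$$
\Big|\E e^{itH}-\exp\Big(-\frac{t^2}2\E H^2-\frac{it^3}6\kappa\Big)\Big|\le Cn|t|^q\ell^{3d}+n^3\eps(\ell).
$$
\end{lemm}

{\em Proof.} Replacing each $X_y$ by $X_y^{[\ell]}$ changes $\E e^{itH}$, $\E H^2$ and $\kappa$ by at most $n^3\eps(\ell)$. So assume that $X_y$ is $\F(B_\ell(y))$-measurable. Put $\chi(t):=\E e^{itH}$, so that $\chi'(t)=i\sum_z\E[X_ze^{itH}]$.

Fix $z$, and define
$$
r_j:=4^j\ell,\quad T_j:=\sum_{|y-z|\le3r_j}X_y,\quad U_j:=1-e^{-itT_j},\quad G_0:=X_z,\quad G_{j+1}:=\bar G_jU_j.
$$
Then $G_j$ is $\F(B_{r_j}(z))$-measurable, $H-T_j$ is $\F(B_{2r_j}(z)^c)$-measurable, and
$$
\E[G_je^{itH}]=\chi(t)\E G_j+\E[G_{j+1}e^{itH}]+\E[\bar G_je^{it(H-T_j)}].
$$
For $j\le2$ the last term is $O(\eps(\ell))$ by (\ref{dav}). Since $\E G_0=0$, it follows that
\begin{equation}\label{tikh}
\E[X_ze^{itH}]=\chi(t)(\E G_1+\E G_2)+\E[G_3e^{itH}]+O(\eps(\ell)).
\end{equation}

Put $\delta:=|t|\ell^d$, so that $\|tT_j\|_q\le C\delta$ for $j\le2$. For $0\le\theta\le1$ we have $|U_j|\le2|tT_j|^\theta$. H\"older's inequality then gives $\|G_j\|_{q/(1+j\theta)}\le C\delta^{j\theta}$ as long as $1+j\theta\le q$. The choice $\theta=(q-1)/3$ shows that $\E|G_3|\le C\delta^{q-1}$.

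If $q\le3$, the choice $\theta=(q-1)/2$ shows that $\E|G_2|\le C\delta^{q-1}$, while Taylor's formula gives $\E G_1=it\E X_zT_0+O(\delta^{q-1})$.

If $q>3$, Taylor's formula gives
$$
\E G_1=it\E X_zT_0+\tfrac12t^2\E X_zT_0^2+O(\delta^{q-1}).
$$
In this case $\|U_j\|_q\le C\delta$ and $\|U_j-itT_j\|_{q/(q-2)}\le C\delta^{q-2}$. As $\E T_1=0$, H\"older's inequality yields
$$
\E G_2=\E[X_zU_0U_1]-\E[X_zU_0]\,\E U_1=-t^2\E X_zT_0T_1+O(\delta^{q-1}).
$$

It remains to identify the coefficients. By (\ref{dav}), $\E X_z(H-T_0)=O(n\eps(\ell))$. When $q>3$, both $\E X_z(H-T_0)^2$ and $\E X_zT_0(H-T_1)$ are likewise $O(n^2\eps(\ell))$. Since $H^2=(H-T_0)^2+2T_0H-T_0^2$, we get
$$
\E X_zH^2=2\E X_zT_0T_1-\E X_zT_0^2+O(n^2\eps(\ell)).
$$
Summing (\ref{tikh}) over $z$, we obtain in both cases
$$
\chi'(t)=-\Big(t\E H^2+\frac{it^2}2\kappa\Big)\chi(t)+O\big(n\delta^{q-1}+n^3\eps(\ell)\big).
$$
The exponential $g(t)$ in the statement solves this equation without the error term, and $|g(t)/g(u)|\le1$ for $|u|\le|t|$. Variation of constants gives the result. \qed

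\subsection{Proof of Theorem \ref{VAR}}\label{s:var}

Put $L:=\la^{1/(2d)}$ and $\Lambda_\la^\circ:=\{z:B_{2L}(z)\subset Q_\la\}$. Then $|\Lambda_\la\setminus\Lambda_\la^\circ|=o(\la)$. For continuous $f$, fixed $M$ and $q<p$, we claim that
\begin{equation}\label{bulk}
\sup_{z\in\Lambda_\la^\circ,\ |y-z|\le M}\big\|Y_y(f)-f(z/\la^{1/d})Y_y^\infty\big\|_q\to0.
\end{equation}
Indeed, for $x\in C_y$ and large $\la$, condition (\ref{stab}) compares both $\xi(x,\P_\la)$ and $\xi(x,\P)$ with the same quantity $\xi(x,\P\cap B_L(x))$. Together with the uniform continuity of $f$, this gives convergence in probability, uniformly in $y$ and $z$. The moment bounds of Lemma \ref{scores} upgrade it to $L^q$.

By Lemma \ref{cluster}, pairs of sites more than $M$ apart contribute at most $\la\eps(M)$ to the variance. Hence (\ref{bulk}) and a Riemann sum give $\la^{-1}\Var\langle f,\mu_\la\rangle\to\sigma^2\int f^2$ for continuous $f$. The same argument with triples of sites gives
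\begin{equation}\label{third}
\la^{-1}\E\bar H_\la^3\to\gamma\qquad\text{if }p>3.
\end{equation}

Now let $\|g\|_\infty\le1$ and $a_z:=\int_{C_z\cap Q_\la}|g(x/\la^{1/d})|dx$. H\"older's inequality, (\ref{GNZ}) and (\ref{mom}) give $\|Y_z(g)\|_1\le Ca_z^{1-1/p}$. By interpolation, $\|Y_z(g)\|_2\le Ca_z^\theta$ for some $\theta\in(0,1)$. Lemma \ref{cluster} and Jensen's inequality then show that, for every $M\ge1$,
$$
\la^{-1}\Var\langle g,\mu_\la\rangle\le CM^d\|g\|_{L^1(Q_1)}^\theta+\eps(M).
$$
Approximating $f\in\mathcal B(Q_1)$ in $L^1$ by uniformly bounded continuous functions extends the variance limit to $f$. Polarization gives the covariance limit.

For the last assertion take $X_z=Y_z(1)$, so that $H=H_\la$, and fix $r$. By (\ref{far}), the sites $y$ with $|y-z|>M>2r$ contribute at most $\eps(M)$ in $L^2$ to $D_{z,r}$, and the same is true in infinite volume. To the other sites apply (\ref{bulk}), for $\P$ and for its copy $\P'$. We conclude that
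\begin{equation}\label{Dconv}
D_{z,r}\text{ is within }o(1)\text{ in }L^2\text{ of a copy of }D_r,\text{ uniformly in }z\in\Lambda_\la^\circ.
\end{equation}
If all $D_r$ vanish, then (\ref{Dz}), (\ref{Dconv}) and Lemma \ref{resample}(b) give $\sigma^2\le\eps(r)$ for every $r$, so $\sigma^2=0$. If some $D_r$ does not vanish, then for large $\la$
$$
c\la\le\sum_z\E W_z^2=\Cov\Big(H_\la,\sum_zW_z\Big)\le s_\la\,(C\la)^{1/2},
$$
where the last step uses Lemmas \ref{resample}(a) and \ref{cluster}. Hence $\sigma^2>0$. \qed

\subsection{Proof of Theorem \ref{CLT}}

We may assume that $n:=|\Lambda_\la|$ is large. By hypothesis and Lemma \ref{cluster}, the eigenvalues of $\Sigma_\la$ are of order $n$. For $s\in\R^m$ write $\Sigma_\la^{-1/2}s=t\theta$ with $|\theta|=1$, so that $t\asymp|s|n^{-1/2}$. Then $s\cdot S_\la=tH$, where
$$
H=\sum_zX_z,\qquad X_z:=\sum_{j=1}^m\theta_j\bar Y_z(f_j).
$$
Uniformly in $\theta$, this family is $p$-local and $\Var H\ge cn$. Put $\hat F(s):=\E e^{is\cdot S_\la}$.

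Suppose first that $p>3$, and fix $3<q<\min(p,4)$. By Lemma \ref{cluster}, the cubic form $\kappa(s):=\E(s\cdot S_\la)^3$ has coefficients $O(n^{-1/2})$. Put
$$
\hat G(s):=e^{-|s|^2/2}\big(1-i\kappa(s)/6\big),
$$
and let $\beta>0$ be small. For $|s|\le n^\beta$, Lemma \ref{low} with $\ell=n^\beta$ gives
$$
|\hat F(s)-\hat G(s)|\le Cn^{1-q/2+(q+3d)\beta}.
$$
Here the error $O(1/n)$ from linearizing $e^{-i\kappa(s)/6}$ has been absorbed. For $n^\beta\le|s|\le c_1n^{1/2}$, with $c_1$ a small constant, Lemma \ref{high} applied with $\beta/2$ shows that $|\hat F(s)|+|\hat G(s)|\le\eps(n)$. Since $1-q/2<-1/2$, we can choose $\beta$ and $\eta\in(0,1/2)$ such that
\begin{equation}\label{key}
\sup_{|s|\le c_1n^{1/2}}|\hat F-\hat G|+\int_{|s|\le c_1n^{1/2}}|\hat F-\hat G|\,ds\le Cn^{-1/2-\eta}.
\end{equation}

We use the smoothing inequality for convex sets \cite[Corollaries 3.2 and 11.5]{BR}: if $V$ is independent of $S_\la$ and $\N$, and $\PP[|V|<\rho]\ge3/4$, then
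\begin{equation}\label{smooth}
\sup_{A\ {\rm convex}}\big|\PP[S_\la\in A]-\PP[\N\in A]\big|\le2\,d_{TV}(S_\la+V,\N+V)+C_m\rho.
\end{equation}
Take $V=V_0/(c_1n^{1/2})$, where $\E|V_0|<\infty$ and the characteristic function of $V_0$ vanishes outside the unit ball. Then we may take $\rho=O(n^{-1/2})$. Let $u$ and $v$ be the densities of $S_\la+V$ and $\N+V$, and put $R:=n^{\eta/m}$. We have
\begin{equation}\label{tv}
d_{TV}(S_\la+V,\N+V)=\int(v-u)_+\le\int_{B_R(0)}|u-v|+\PP[|\N+V|>R],
\end{equation}
and the last probability is $O(n^{-1/2})$. By Fourier inversion and (\ref{key}), $u-v=w+O(n^{-1/2-\eta})$ uniformly on $\R^m$. Here $w$ is the convolution of the law of $V$ with the function whose Fourier transform is $-i\kappa(s)e^{-|s|^2/2}/6$. That function is the Gaussian density times a cubic polynomial with coefficients $O(n^{-1/2})$, so $\int|w|\le Cn^{-1/2}$. Thus (\ref{tv}) is $O(n^{-1/2})$, and (\ref{rate}) follows.

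If $2<p\le3$, let $\eta>0$ be small and take $\hat G(s)=e^{-|s|^2/2}$. With $q<p$ close to $p$ and $\beta$ small, the same argument bounds the left side of (\ref{key}) by $Cn^{-(p-2)/2+\eta}$. Then (\ref{smooth}) and (\ref{tv}) give the bound $Cn^{-(p-2)/2+2\eta}$. \qed

\subsection{Proof of Theorem \ref{EXACT}}\label{s:exact}

The limit of $\la^{1/2}\kappa_\la$ follows from (\ref{third}) and Theorem \ref{VAR}. Use the notation of the last proof with $m=1$ and $f_1\equiv1$. Then $\hat G$ is the Fourier transform of $G_\la'$.

Let $T>0$ be arbitrary in case (a), and let $T:=\pi/h$ in case (b). If $0<|t|\le T$, then $\Gamma\not\subset(2\pi/t)\Z$, so $\E\cos(tD_r)<1$ for some $r$. Fix $t_1>0$. By continuity and compactness, there are $\theta>0$ and finitely many radii such that each $t$ with $t_1\le|t|\le T$ satisfies $\E\cos(tD_r)\le1-2\theta$ for one of these radii. By (\ref{Dconv}), we can apply (\ref{decay}) with the sites of $\Lambda_\la^\circ$ and $\ell=n^{1/(2d)}$. This gives $|\E e^{itH_\la}|\le\eps(n)$ for $t_1\le|t|\le T$. Consequently, (\ref{key}) holds on the whole interval $|s|\le Ts_\la$.

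(a) Esseen's inequality \cite[Section XVI.3]{Fe} states that
$$
\sup_u\big|\PP[S_\la\le u]-G_\la(u)\big|\le\frac1\pi\int_{|s|\le Ts_\la}\frac{|\hat F(s)-\hat G(s)|}{|s|}ds+\frac{24\|G_\la'\|_\infty}{\pi Ts_\la}.
$$
The integrand is bounded for $|s|\le1/n$. On the remaining range (\ref{key}) bounds the integral by $O(n^{-1/2-\eta}\log n)$. Since $T$ is arbitrary, the left side is $o(\la^{-1/2})$. The function $|1-u^2|\varphi(u)$ is maximal at $u=0$, so (\ref{esseen}) follows.

(b) Put $\delta:=h/s_\la$ and $u_k:=(kh-\E H_\la)/s_\la$. The inversion formula
$$
\PP[H_\la=kh]=\frac\delta{2\pi}\int_{|s|\le\pi/\delta}e^{-isu_k}\hat F(s)\,ds
$$
and (\ref{key}) give (\ref{llt}). Sum (\ref{llt}) over consecutive indices with $|u_k|\le n^{\eta/2}$. The errors add up to $O(n^{-1/2-\eta/2})$. Replacing each $\delta G_\la'(u_k)$ by $G_\la(u_k+\delta/2)-G_\la(u_k-\delta/2)$ costs $O(1/n)$ in total. Summing over all such indices shows that $\PP[|S_\la|>n^{\eta/2}]=o(n^{-1/2})$. Hence, uniformly in $k\in\Z$,
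$$
\PP[S_\la\le u_k]=G_\la(u_k+\delta/2)+o(n^{-1/2}).
$$
The two one-sided limits of $\PP[S_\la\le u]-\Phi(u)$ at $u_k$ are therefore
$$
\varphi(u_k)\Big(\pm\frac\delta2+\frac{\kappa_\la}6(1-u_k^2)\Big)+o(n^{-1/2}).
$$
The distance $d_K(H_\la)$ is the supremum of their moduli. Both $\varphi(u)$ and $|1-u^2|\varphi(u)$ are maximal at $0$, and the mesh $\delta$ tends to zero. So $d_K(H_\la)=\varphi(0)(\delta/2+|\kappa_\la|/6)+o(n^{-1/2})$, which is (\ref{esseen}). \qed

\section{Examples of rapidly mixing Gibbs point processes}

The processes below are approximately Markov by Proposition \ref{markov}, so only mixing has to be checked.

\medskip
(i) {\em Exponentially localized potentials.} In \cite[Sections 2.2--2.3]{SY} the process $\P$ is obtained by trimming a free birth and death process. The configuration in a unit cube is determined by its clan of ancestors, whose diameter has an exponential tail. Apply a union bound over unit cubes. Except with probability $Ce^{-cr}$, the clan of $B_r(z)$ stays inside $B_{3r/2}(z)$ and the clan of $B_{2r}(z)^c$ stays outside it. On that event the two configurations coincide with functions of independent parts of the free process. Thus $\alpha(r)\le Ce^{-cr}$.

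\medskip
(ii) {\em Finite range potentials below the percolation threshold.} Suppose that $\Psi$ has range $r_0$ and that the Boolean model with intensity $\tau$ and radius $r_0/2$ is strictly subcritical. In dimension one this holds for every $\tau$. By \cite[Appendix A]{HOS1}, the absolute regularity coefficient between two bounded sets is at most a polynomial in their diameters times a function decaying exponentially in their distance, once that distance exceeds a multiple of the logarithm of the diameters. For $E\in\F(B_r(z))$, the Markov property makes $\PP[E\,|\,\F(B_{2r}(z)^c)]$ measurable with respect to $\F(B_{2r+r_0}(z)\setminus B_{2r}(z))$. Hence $\alpha(r)\le Ce^{-cr}$.

\medskip
(iii) {\em Repulsive pair potentials with strong spatial mixing.} Let $\phi$ be as in Proposition \ref{markov}(b). Put $A:=B_r(z)$ and $B:=B_{2r}(z)$. For an activity function $a:B\to[0,\tau]$, let $\nu_a$ be the Gibbs law on $B$ with empty boundary condition. Let $\|\cdot\|_A$ be the total variation distance between restrictions to $A$, and write $b_\X(x):=\prod_{y\in\X}e^{-\phi(x-y)}$.

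Given $\P\setminus B$, the law of $\P\cap B$ is $\nu_{\tau b}$ with $b=b_{\P\setminus B}$. Together with (\ref{GNZ}) this gives
\begin{equation}\label{pair}
\alpha(r)\le2\sup_z\E\|\nu_{\tau b}-\nu_\tau\|_A,\qquad\E\int_{B_{3r/2}(z)}(1-b)\le\eps(r).
\end{equation}
We also need a colouring identity, valid for any $b:B\to[0,1]$. Colour each point $x$ of a sample from $\nu_a$ red, independently, with probability $1-b(x)$. From the joint density one reads off that the red set $\Red$ is dominated by a Poisson process of intensity $a(1-b)$, and that given $\Red$ the other points have law $\nu_{abb_\Red}$. In particular $d_{TV}(\nu_a,\nu_{ab})\le\int a(1-b)$.

Strong spatial mixing is the statement that, for all bounded $A\subset B$ and all $a,a'\le\tau$,
$$
\|\nu_a-\nu_{a'}\|_A\le C|A|\exp\big(-c\operatorname{dist}(A,\operatorname{supp}(a-a'))\big).
$$
It implies rapid mixing. Indeed, replacing $b$ by $1$ on $B_{3r/2}(z)$ changes $\nu_{\tau b}$ by at most $\eps(r)$ in the mean, and the resulting activity differs from $\tau$ only at distance at least $r/2$ from $A$.

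G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJ}, extending \cite{MP}, prove strong spatial mixing when $g:=1-e^{-\phi}$ decays exponentially and
$$
\tau<\tau_{\rm spec}:=\big(\sup(-\hat g)\big)^{-1},
$$
where $\hat g$ is the Fourier transform of $g$ and $1/0=\infty$. Theorems \ref{VAR}--\ref{EXACT} therefore hold throughout this range. For hard spheres, $\tau_{\rm spec}\int g$ is about $7.56$ when $d=2$, against a percolation threshold of about $4.51$, and it grows exponentially with $d$ \cite{GJ}. If $\hat g\ge0$, as for $g(x)=e^{-|x|^2}$, the theorems hold at every activity.

\medskip
(iv) {\em Repulsive pair potentials with a subcritical random connection model.} Keep the notation of (iii). Join two points $x,y$ of a Poisson process of intensity $\tau$ with probability $1-e^{-\phi(x-y)}$, independently for different pairs. Suppose that the diameter of the cluster $\mathcal C$ of an added point has a rapidly decreasing tail, as it does in \cite{HOS2}. We give a short version of the disagreement argument of \cite{BL,HOS2}.

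Put $\dis(a,b):=\|\nu_a-\nu_{ab}\|_A$. In the random connection model on $B$ with intensity $a$, coloured as above, let $\con(a,b)$ be the probability that the cluster of some red point meets $A$. Define $J(\Red):=1$ if $\Red$ meets $A$, and $J(\Red):=\con(ab,b_\Red)$ otherwise. The function $J$ is increasing. Exploring first the neighbors of the red points shows that $\con(a,b)=\E J(\Red^*)$, where $\Red^*$ is Poisson with intensity $a(1-b)$.

Let $\zeta:=\sup_{a,b}(\dis-\con)_+$. Since $\dis(ab,b_\emptyset)=0$, the colouring identity gives
$$
\dis(a,b)\le\E J(\Red)+\zeta\,\PP[\Red\ne\emptyset]\le\con(a,b)+\zeta(1-e^{-\tau|B|}).
$$
Hence $\zeta=0$. Distinguishing whether or not there is a red point in $B_{3r/2}(z)$, we get
$$
\dis(\tau,b)\le\con(\tau,b)\le\tau\int_{B_{3r/2}(z)}(1-b)+\tau|A|\,\PP[\diam\mathcal C\ge r/2].
$$
By (\ref{pair}), $\P$ is rapidly mixing.

\section{Applications}

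Let $\P$ be a stationary, rapidly mixing Gibbs point process whose potential is translation invariant and has finite range $r_0$, with $\Delta(0,\emptyset)<\infty$. Hard spheres and the Strauss process with $\tau<\tau_{\rm spec}$ are examples.

\begin{theo}
Theorems \ref{VAR}--\ref{EXACT} apply, for every $p$ and with $\sigma^2>0$, to

(a) the number of points, and the number of points with no other point within a fixed distance $\rho$, in which cases $\Gamma=\Z$;

(b) the total edge length of the $k$-nearest neighbors graph in dimension $d\ge2$, in which case $\Gamma=\R$.
\end{theo}

{\em Proof.} Let $r>r_0+1$ and resample in $B_r(0)$. Let $E$ be the event that $\P$ has no point in this ball and $\P'$ has exactly one, say $x$, with $x\in B_1(0)$. Then $\PP[E]>0$, and given $E$ and $\P$ the point $x$ is uniform on $B_1(0)$.

(a) The scores are bounded, integer-valued and of finite range. If also $r>\rho+1$, then $D_r=-1$ on $E$.

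(b) Let $\xi(x,\X)$ be half the total length of the edges at $x$. A large ball of radius $s$ contains at least $cs^d$ unit cubes at distance more than $r_0$ from each other and from the complement of the ball. Counting only configurations with at most one point in each cube, we see that the ball is empty with conditional probability at most $(1+\tau e^{-\Delta(0,\emptyset)})^{-cs^d}$.

If an edge at $x$ has length at least $s$, then the open ball of radius $s/2$ centered on that edge at distance $s/2$ from $x$ contains at most $k$ vertices. Hence $B_s(x)\cap Q_\la$ contains an empty ball of radius $cs$, an event of probability at most $Ce^{-cs^d}$. Off this event, the edges at $x$ are shorter than $s$ and are the same for $\P_\la$ and $\P_\la\cap B_{2s}(x)$. With (\ref{GNZ}) and Poisson domination, this gives (\ref{stab}) and (\ref{mom}).

On $E$ we have $-D_r=\sum_{y\in I}|x-y|-L$, where $I\neq\emptyset$ is the finite set of neighbors of $x$ and $L$ is the length of the edges removed by its insertion. Given $\P$, there are only countably many possible pairs $(I,L)$. Each of the corresponding functions of $x$ is real analytic on $B_1(0)$ with strictly positive Laplacian, so its level sets are null. Thus the law of $D_r$ on $E$ has no atoms, and $\Gamma=\R$. \qed

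\section{Sharpness of the hypotheses}

{\em Proof of Theorem \ref{SHARP}(a).} By scaling, let $\P$ be Poisson with unit intensity. Join points at distance at most $1$, and call a component a {\em $k$-clump} if it has $k$ points and diameter at most $1$. Put $\rho_1:=1$ and, for $k\ge2$,
$$
\rho_k:=\frac1{k!}\big|\{(x_2,\dots,x_k):\diam\{0,x_2,\dots,x_k\}\le1\}\big|.
$$
Then $\log(1/\rho_k)\sim k\log k$. Let $g_k:=k^{7/12}\rho_k^{-1/3}$. Set $\xi(x,\X):=g_k/k$ if $x$ lies in a $k$-clump with $k\in\{1,2,4,8,\dots\}$, and $\xi(x,\X):=0$ otherwise. This score depends only on $\X\cap B_2(x)$. By the Mecke formula, the expression (\ref{mom}) with $p=3$ is at most
$$
\sum_{k=1,2,4,\dots}k\rho_k(g_k/k)^3=\sum_{j\ge0}2^{-j/4}<\infty.
$$
Inserting an isolated point raises the total score by $1$. So $\sigma^2>0$ by Theorem \ref{VAR}, and $s_\la^2\le C_0\la$ for some $C_0$.

Let $k\to\infty$ through powers of two, and define $\la=\la_k$ by $g_k^2=8C_0\la\log\la$. Then $\log\la\asymp k\log k$, and
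\begin{equation}\label{jump}
\la\rho_k=\la k^{7/4}g_k^{-3}\asymp\la^{-1/2}k^{1/4}(\log k)^{-3/2}.
\end{equation}
Let $N$ be the number of $k$-clumps of $\P_\la$, and let $E:=\{\bar H_\la\ge g_k/2\}$. Insert into $Q_\la$ a set of $k$ points of diameter at most $1$. With probability at least $e^{-|B_2(0)|}$ it forms a clump, and then $H_\la$ increases by exactly $g_k$. Also $\PP[\bar H_\la<-g_k/2]\to0$ by Chebyshev's inequality. The Mecke formula therefore gives $\E[N{\bf 1}_E]\ge c\la\rho_k$. Since distinct clumps are disjoint, it also gives $\E N(N-1)\le(\la\rho_k)^2$. As $N{\bf 1}_E\le{\bf 1}_E+N(N-1)$ and $\la\rho_k\to0$, we have $\PP[E]\ge c\la\rho_k/2$ for large $k$.

On the other hand, $g_k/(2s_\la)\ge\sqrt{2\log\la}$, so the corresponding normal tail is at most $1/\la$. By (\ref{jump}), $\la^{1/2}d_K(H_\la)\to\infty$ along this sequence. \qed

{\em Proof of Theorem \ref{SHARP}(b).} Let $\omega\ge0$ be smooth and supported in $[1,2]$, with integral $1/2$, and put $w(x):=\int\omega(y)\sin(xy)dy$. Then $w$ is a Schwartz function, $|w|\le1/2$, and $\int_0^\infty w=\int\omega(y)y^{-1}dy>0$. For $k\ge1$ put
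$$
A_k:=[2^k,2^{k+1})^d,\quad n_k:=|A_k|,\quad\theta_k:=(\log n_k)^{-(d-1)/2},\quad u_k(j):=w(\theta_k(j-n_k)).
$$
Let $\P$ have independent restrictions to $A_1,A_2,\dots$ and to the rest of $\R^d$. On the rest it is a unit Poisson process. On $A_k$ it has density proportional to $1+u_k(N)$ with respect to the unit Poisson process, where $N$ is the number of points in $A_k$.

The conditional intensity on $A_k$ is $(1+u_k(N+1))/(1+u_k(N))$. It lies in $[1/3,3]$ and equals $1+O(\theta_k)$. So $\P$ is Gibbs with $\tau=3$, and its potential is $\psi$-localized with $\psi(\ell)=O((\log\ell)^{-(d-1)/2})$.

We now drop the index $k$ and write $N_v$ for a Poisson variable of mean $v$. Since $|\E e^{i\theta yN_v}|\le e^{-c\theta^2v}$ for $1\le y\le2$, and since the point probabilities of $N_n$ are $O(n^{-1/2})$,
\begin{equation}\label{osc}
\sup_j|\E u(j+N_v)|\le e^{-c\theta^2v},\qquad\E|u(N_n)|\le\frac C{\theta\sqrt n}\le Cn^{-1/3}.
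\end{equation}

Fix $z$ and $r$. Let $\beta_k$ be the total variation distance between the joint law of the restrictions of $\P$ to $A_k\cap B_r(z)$ and $A_k\setminus B_{2r}(z)$ and the product of their laws. By independence, it suffices to bound $\sum_k\beta_k$ uniformly in $z$ in order to bound $\alpha(r)$. We have $\beta_k=0$ unless both sets are non-empty. In that case, by convexity, the cube $A_k$ meets the annulus $B_{2r}(z)\setminus B_r(z)$ in volume $v\ge cr^d$. Integrate out the points in the annulus. By (\ref{osc}), the law of the remaining points in $A_k$ is within $C\min\{n^{-1/3},e^{-c\theta^2r^d}\}$ of the Poisson law. Hence $\beta_k$ obeys a bound of the same form. Use the first term of the minimum when $r\le\log n$. Use the second when $r>\log n$, in which case $\theta^2r^d\ge r$. In either case $\beta_k\le Cn_k^{-c}e^{-cr}$, and so $\alpha(r)\le Ce^{-cr}$.

Finally, take $f$ to be the indicator of $[1/4,1/2)^d$ and $\la=4^dn_k$, so that $\langle f,\mu_\la\rangle=N$. We have
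$$
\E[N_nu(N_n)]=n\E u(N_n+1),\qquad\E[N_n(N_n-1)u(N_n)]=n^2\E u(N_n+2).
$$
By (\ref{osc}), the mean and the variance of $N$ are therefore both $n+o(1/n)$, and
$$
\PP[N>n]=\PP[N_n>n]+\sum_{j\ge1}w(\theta j)\,\PP[N_n=n+j]+o(1/n).
$$
The first term on the right is $1/2+O(n^{-1/2})$. By Stirling's formula and dominated convergence, the sum is asymptotic to $(\theta\sqrt{2\pi n})^{-1}\int_0^\infty w$. Thus $d_K(N)\ge c\,\theta^{-1}n^{-1/2}$ for large $k$, as claimed. \qed

\end{document}
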